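\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1.25in,left=0.9in,right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\widehat{\mathcal{F}}_{\mathrm{TAP}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hm}{\widehat{m}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\KA}{K_{\mathsf{AMP}}}
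\newcommand{\KN}{K_{\mathsf{NGD}}}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\err}{err}

\title{Diffusion Sampling from Mean-Field Gibbs Measures:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Alaoui, Montanari and Sellke showed that a discretized stochastic localization process samples from
high-temperature Ising mixed $p$-spin glasses, in normalized Wasserstein distance, with a bounded number of
gradient evaluations. We give a short and self-contained proof of this theorem, for the same algorithm.

One cavity step shows that the mean of the tilted Gibbs measure nearly solves the TAP equations.
A rounding argument shows that the TAP free energy is, up to a negligible error, strongly convex on the whole
cube. The textbook analysis of mirror descent and Gronwall's inequality then finish the proof.
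State evolution, the mutual information formula and the limit law of the partition function are not needed.
For general mixtures $\xi$ the argument applies whenever $\beta^2\xi''(1)<1/16$, which removes a logarithmic
factor from the original condition.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: Sampling from spin glass Gibbs measures}

Let $\xi(t)=\sum_{p=2}^Pc_p^2t^p$ be a nonzero polynomial, with $c_p\ge 0$, and let $G=(G^{(p)})_{2\le p\le P}$
be a family of tensors $G^{(p)}\in(\R^n)^{\otimes p}$ whose entries are independent standard Gaussians.
The mixed $p$-spin Hamiltonian and its Gibbs measure at inverse temperature $\beta\ge 0$ are
\begin{equation}\label{eq:model}
H(x)=\sum_{p=2}^P\frac{c_p}{n^{(p-1)/2}}\la G^{(p)},x^{\otimes p}\ra\,,\qquad
\mu_G(x)\propto e^{\beta H(x)}\,,\quad x\in\{-1,+1\}^n\,.
\end{equation}
The choice $\xi(t)=c_2^2t^2$ gives the Sherrington--Kirkpatrick (SK) model. The problem is to produce, from a
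typical $G$ and in polynomial time, a random point whose law is close to $\mu_G$.

Much of the literature concerns Glauber dynamics. For the SK model with $\xi(t)=t^2/2$, rapid mixing was
proved for $\beta<1/4$ in \cite{EKZ22} and for $\beta<1/2$ in \cite{Wan26}. The range $\beta<1$ has recently been
reached by simulated annealing \cite{DHMR26,HLY26}, and a spectral gap in that range is reported in \cite{Ope26}.
For general mixtures, \cite{ABXY24,AJKPV24} prove rapid mixing under a condition that reads
$\beta\lesssim(p^3\log p)^{-1/2}$ for the pure model $\xi(t)=t^p$.

\subsection{Background: Sampling via diffusion processes}

El Alaoui, Montanari and Sellke \cite{EMS22,EMS23} proposed to simulate Eldan's stochastic localization process
\cite{Eld20} instead. Write $m(G,y)$ for the mean of the tilted measure proportional to $e^{\la y,x\ra}\mu_G(x)$.
If $W$ is a Brownian motion and
\begin{equation}\label{eq:sde}
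\de y(t)=m(G,y(t))\,\de t+\de W(t)\,,\qquad y(0)=0\,,
\end{equation}
then $m(G,y(t))$ converges to a sample from $\mu_G$. Their algorithm is an Euler scheme for \eqref{eq:sde}.
The drift is estimated by approximate message passing (AMP), followed by natural gradient descent (NGD) on a
version of the Thouless--Anderson--Palmer (TAP) free energy \cite{TAP77}. The main theorem of \cite{EMS23} states
that, at high temperature, the output is close to $\mu_G$ in the distance
\[
W_{2,n}(\mu,\nu)^2=\inf\Big\{\tfrac1n\E\|X-Y\|^2:\ X\sim\mu,\ Y\sim\nu\Big\}\,.
\]
For the SK model, Celentano \cite{Cel24} extended this guarantee from $\beta<1/2$ to $\beta<1$, and
\cite{DLSS26,LSS26} built related samplers that are accurate in total variation. For general mixtures,
Anari, Das and Haqi \cite{ADH26} parallelized the algorithm. They prove that the drift estimator is globally
Lipschitz in the temperature range of \cite{ABXY24}, and rely on the earlier analysis for its accuracy.

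\subsection{Summary of results}

We give a new proof of the main theorem of \cite{EMS23}, stated below as Theorem~\ref{thm:main}.
The original proof obtains contiguity with a planted model from a limit theorem for the partition function.
It describes AMP by state evolution, and shows that AMP finds the mean by computing a limiting mutual information.
It then studies the TAP landscape near the AMP output, and keeps the algorithm in that region by an induction,
which uses a continuity estimate for the path of the mean. Three short arguments replace these steps.
\begin{description}
\item[Contiguity.] Reverse hypercontractivity bounds the first negative moment of the partition function by an
elementary second moment (Lemma~\ref{lem:contig}).
\item[TAP equations.] The exact mean nearly solves the TAP equations (Proposition~\ref{prop:tap}). We remove one
spin and recognize the Onsager term as a Gaussian divergence. No iteration is analyzed.
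\item[Global convexity.] A reweighted rounding transfers a Hessian bound from the vertices of the cube to all of
its interior (Lemma~\ref{lem:convex}). NGD therefore needs no warm start, and its output can be compared directly
with any approximate TAP solution (Lemma~\ref{lem:ngd}).
\end{description}
Besides It\^o calculus, we quote only classical facts: Borell's inequality, the Gaussian divergence inequality,
Gaussian concentration, the bound on the mean top eigenvalue of a GOE matrix, and Markov's inequality for
polynomials. Each is stated where it is used. No lemma of \cite{EMS23} is assumed.

\paragraph{Origin of the ideas.}
The algorithm, the use of the planted model, the reading of NGD as mirror descent, and the coupling through the
driving noise are those of \cite{EMS22,EMS23}. NGD was first applied to the TAP free energy in \cite{CFM23}, and
our Lyapunov function is the usual one for mirror descent \cite{BT03}. Cavity derivations of the TAP equations go
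back to \cite{MPV87}, with rigorous versions in \cite{Tal11,Cha10,ABSY21,CT22}. The decay of correlations under
Gaussian observations is the mechanism of \cite{Eld20}. Closest in strategy is the work of Hou, Liu and Yu
\cite{HLY26}. For the SK model, they bound the TAP residual at the posterior mean, on a much finer scale than
ours, and combine this with local convexity around the AMP iterates. We do not know of an earlier use of the
rounding in Lemma~\ref{lem:convex}.

\subsection{Notations}

For vectors of dimension $n$ or $n-1$ we put $R(a,a')=\la a,a'\ra/n$, $Q(a)=R(a,a)$ and $\|a\|_n=\sqrt{Q(a)}$.
Scalar functions act on vectors entrywise. The average of $f$ under a measure $\nu$ is written $\nu[f]$, and
superscripts, as in $\sigma^1,\sigma^2$, denote independent replicas. The letter $N$ is a standard Gaussian
variable. Constants $C,c>0$ depend only on $(\beta,\xi)$, and $C$ may change between occurrences.
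A term $o_{n,\P}(1)$ tends to zero in probability as $n\to\infty$, with all other parameters fixed.

\section{Main result: Sampling algorithm for $\beta$ small enough}

We first recall the two algorithms of \cite{EMS23}.

\subsection{Approximating the mean of the Gibbs measure}

Let $b(q)=\beta^2(1-q)\xi''(q)$, and let $h(m)$ be the entropy of a $\pm1$ variable with mean $m$. Up to an
additive constant, the modified TAP free energy of \cite{EMS23} is
\[
\cF(m;y,q)=-\beta H(m)-\la y,m\ra-\sum_{i=1}^nh(m_i)+\frac{b(q)}{2}\|m\|^2+\frac{n\Gamma\beta}{8}(Q(m)-q)^2\,,
\]
so that
\begin{equation}\label{eq:grad}
\nabla\cF(m;y,q)=\atanh(m)-y-\beta\nabla H(m)+b(q)\,m+\frac{\Gamma\beta}{2}(Q(m)-q)\,m\,.
\end{equation}

\begin{algo}[Mean of the tilted measure]\label{alg:mean}
The input is $G$, $y\in\R^n$ and $q\in[0,1]$.
\begin{enumerate}[nosep]
\item (AMP) Start from $\hm^{-1}=z^0=0$. For $0\le k<\KA$, set
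\[
\hm^k=\tanh(z^k)\,,\qquad z^{k+1}=\beta\nabla H(\hm^k)+y-b(Q(\hm^k))\,\hm^{k-1}\,.
\]
\item (NGD) Start from $u^0=z^{\KA}$. For $0\le k<\KN$, set $u^{k+1}=u^k-\eta\nabla\cF(\tanh u^k;y,q)$.
\item Return $\hm(y,q)=\tanh(u^{\KN})$.
\end{enumerate}
\end{algo}

\subsection{Sampling via stochastic localization}

Define
\[
\psi(\gamma)=\E\tanh^2(\gamma+\sqrt\gamma N)\,,\qquad f_t(q)=\psi\big(t+\beta^2\xi'(q)\big)\,.
\]
For $F=\tanh^2$, Gaussian integration by parts gives $\psi'(\gamma)=\E(F'+F''/2)(\gamma+\sqrt\gamma N)$, hence
$|\psi'|\le2$. In all that follows $\beta^2\xi''(1)<1/4$, so $f_t$ is a $\frac12$-Lipschitz map of $[0,1]$ into
itself. Its iterates converge to a unique fixed point $q_*(t)$, and
\begin{equation}\label{eq:qlip}
|q_*(t)-q_*(t')|\le4|t-t'|\,.
\end{equation}
As in \cite{EMS23}, the values $q_*(\ell\delta)$ are treated as precomputed constants.

\begin{algo}[Sampling]\label{alg:sample}
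The input is $G$, a step size $\delta$ and a number of steps $L$.
\begin{enumerate}[nosep]
\item Start from $\hy_0=0$. With $w_1,\dots,w_L$ i.i.d.\ $\normal(0,I_n)$, compute\footnote{In \cite{EMS23} the
last call, $\ell=L$, reuses the previous value of $q$. By \eqref{eq:qlip} this changes $q$ by at most $4\delta$,
and the proof below applies unchanged.}
\[
\hm_\ell=\hm\big(\hy_\ell,q_*(\ell\delta)\big)\quad(0\le\ell\le L)\,,\qquad
\hy_{\ell+1}=\hy_\ell+\delta\,\hm_\ell+\sqrt\delta\,w_{\ell+1}\quad(0\le\ell<L)\,.
\]
\item Return $x^{\alg}\in\{-1,+1\}^n$, drawn with conditionally independent coordinates and mean $\hm_L$.
\end{enumerate}
\end{algo}

\subsection{Theoretical guarantee}

Let $\mu_G^{\alg}$ be the law of $x^{\alg}$ given $G$.

\begin{theorem}\label{thm:main}
Suppose that $\beta<\beta_*(\xi)$, where
\[
\beta_*(\xi)=\frac{1}{2\sqrt{\xi''(1)}}\quad\text{if }\xi(t)=c_2^2t^2\,,\qquad\quad
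\beta_*(\xi)=\frac{1}{4\sqrt{\xi''(1)}}\quad\text{otherwise.}
\]
Fix $\delta,\eta\in(0,1]$, $0\le\Gamma\beta\le\eta$, and integers $L\ge1$, $\KA\ge1$, $\KN\ge\eta^{-2}$.
Put $T=L\delta$. Then, for a constant $C=C(\beta,\xi)$,
\begin{equation}\label{eq:main}
W_{2,n}(\mu_G^{\alg},\mu_G)^2\le\frac{2}{\sqrt T}+Ce^{CT}\big(\sqrt\delta+\sqrt\eta\big)+o_{n,\P}(1)\,.
\end{equation}
In particular, for each $\eps>0$ the parameters can be chosen independently of $n$ so that
$W_{2,n}(\mu_G^{\alg},\mu_G)\le\eps$ with probability $1-o_n(1)$ over $G$. The algorithm then evaluates $\nabla H$
a bounded number of times, and its running time is linear in the size of $G$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem 2.1 of \cite{EMS23} makes the same $\eps$-approximation claim for $\beta<\min(\beta_1,\beta_2,\beta_3)$.
We need no condition involving $\beta_1$ or $\beta_2$, so it is enough to compare $\beta_*$ with $\beta_3$.
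For the SK model the two are equal. For other mixtures,
\[
\beta_3=\frac{C_0}{\sqrt{\xi''(1)\log\hat\xi^{(8)}(1)}}\,,\qquad\hat\xi^{(8)}(1)=\sum_{p=2}^Pc_p^2p^8\,,
\]
where $C_0$ is a sufficiently small numerical constant. With $C_0=1/5$ we have $\beta_3\le\beta_*$ whenever
$\hat\xi^{(8)}(1)\ge2$. This holds as soon as $\xi(1)\ge2^{-7}$, and in particular under the usual normalization
$\xi(1)=1$, which can always be arranged by rescaling $\beta$.

We read the original statement with this convention, since some lower bound on $\hat\xi^{(8)}(1)$ is implicit in
it. The formula for $\beta_3$ is undefined for $\hat\xi^{(8)}(1)\le1$. Moreover, the Hessian bound from which it
is derived \cite[Section 5.3]{EMS23} tends to zero as $\hat\xi^{(8)}(1)\downarrow1$, while the Hessian does not.
Similarly, the running time $O(n^2)$ displayed in that theorem is the case $P=2$ of the bound $O(n^P)$ given in
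the introduction of \cite{EMS23} and obtained here.
\end{remark}

\begin{remark}[Pure $p$-spin and SK models]
For $\xi(t)=t^p$, $p\ge3$, we get $\beta_*=1/(4\sqrt{p(p-1)})$, whereas $\beta_3$ is of order $1/(p\sqrt{\log p})$.
For $\xi(t)=t^2/2$ we get $\beta_*=1/2$, as in \cite{EMS23}. Our argument does not give the later extension to
$\beta<1$ in \cite{Cel24}.
\end{remark}

\begin{remark}[Choice of parameters]
One may take $\Gamma=0$ and $\KA=1$, in which case $u^0=y$. Thus neither the AMP phase nor the quartic penalty is
needed in this range of temperatures.
\end{remark}

\section{Properties of stochastic localization}

Let $\mu$ be any probability measure on $\{-1,+1\}^d$. Draw $x\sim\mu$ and an independent Brownian motion $B$, and
set $y(t)=tx+B(t)$. By Bayes' rule, the law of $x$ given $(y(t'))_{t'\le t}$ is
$\mu_t(\sigma)\propto e^{\la y(t),\sigma\ra}\mu(\sigma)$. Denote its mean by $m(t)$ and its covariance by $\Sigma(t)$.
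The next lemma is standard \cite{Eld20,EM22}.

\begin{lemma}\label{lem:sl}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $W(t)=y(t)-\int_0^tm(t')\,\de t'$ is a standard Brownian motion.
\item $\E\|x-m(t)\|^2\le d/t$.
\item $\int_0^\infty\E\|\Sigma(t)\|_F^2\,\de t\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the filtration of $y$, the process $W(t)=B(t)+\int_0^t(x-m(t'))\,\de t'$ is a continuous martingale with
quadratic variation $tI_d$, so (a) follows from L\'evy's characterization. For (b), the conditional mean estimates
$x$ at least as well as $y(t)/t$. Finally, $m(t)$ is a martingale, and it is a smooth function of $y(t)$ with
Jacobian $\Sigma(t)$. It\^o's formula thus gives $\de m=\Sigma\,\de W$, and (c) follows from the It\^o isometry
and $\|m(t)\|^2\le d$.
\end{proof}

\section{Analysis of the sampling algorithm and proof of Theorem~\ref{thm:main}}

Replacing $c_p$ by $\beta c_p$ and $\Gamma$ by $\Gamma\beta$, we take $\beta=1$ from now on. The hypothesis on
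$\kappa:=\xi''(1)$ becomes $\kappa<1/4$ for the SK model and $\kappa<1/16$ otherwise. We write
\[
H(a)=\la G,\Phi(a)\ra\,,\qquad\Phi(a)=\big(c_pn^{-(p-1)/2}a^{\otimes p}\big)_{2\le p\le P}\,,\qquad
\la\Phi(a),\Phi(a')\ra=n\,\xi(R(a,a'))\,.
\]
Section~\ref{sec:planted} introduces the planted model, in which Section~\ref{sec:tap} proves the TAP equations.
Section~\ref{sec:ngd} shows that Algorithm~\ref{alg:mean} finds any approximate solution of these equations, and
Section~\ref{sec:proof} concludes.

\subsection{The planted model and contiguity}\label{sec:planted}

Consider two laws for the pair $(x,G)$. Under the \emph{random} law $\Q$, the disorder $G$ is standard Gaussian
and $x\sim\mu_G$. Under the \emph{planted} law $\P$, the vector $x$ is uniform on $\{-1,+1\}^n$ and $G-\Phi(x)$ is
standard Gaussian and independent of $x$. In both cases we add $y(t)=tx+B(t)$, with $B$ an independent Brownian
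motion. Since $\|\Phi\|$ is constant on $\{-1,+1\}^n$, the law of $x$ given $G$ is $\mu_G$ under $\P$ as well, and
\[
\frac{\de\P}{\de\Q}=Z(G):=2^{-n}\sum_{\sigma\in\{-1,+1\}^n}e^{\la G,\Phi(\sigma)\ra-\|\Phi(\sigma)\|^2/2}\,.
\]
Except in Step 1 of Section~\ref{sec:tap}, we use the notation of Lemma~\ref{lem:sl} with $\mu=\mu_G$.

\begin{lemma}\label{lem:contig}
For every event $E$, we have $\Q(E)^2\le(1-4\kappa)^{-1/2}\,\P(E)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\Q(E)^2\le\P(E)\,\E_\Q[1/Z]$. Let $\mathsf T_\rho f(G)=\E_{G'}f(\rho G+\sqrt{1-\rho^2}\,G')$
be the Ornstein--Uhlenbeck operator. Borell's reverse hypercontractive inequality \cite{Bor82} states that, for
$f>0$ and norms taken under the standard Gaussian measure,
\[
\|\mathsf T_\rho f\|_{p'}\ge\|f\|_{p}\qquad\text{if }p'<p<1\text{ and }0\le\rho\le\sqrt{(1-p)/(1-p')}\,.
\]
Define $\widetilde Z$ like $Z$, with $2\Phi$ in place of $\Phi$. Then $Z=\mathsf T_{1/2}\widetilde Z$, and the
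choice $p=1/2$, $p'=-1$ yields
\[
\E_\Q[1/Z]\le\big(\E_\Q\widetilde Z^{1/2}\big)^{-2}\le\E_\Q\widetilde Z^2\,.
\]
The second step is H\"older's inequality,
$1=\E_\Q\widetilde Z\le(\E_\Q\widetilde Z^{1/2})^{2/3}(\E_\Q\widetilde Z^2)^{1/3}$.
Let $R$ be the overlap of two independent uniform sign vectors. Using $\xi(R)\le\kappa R^2/2$ and
$\cosh v\le e^{v^2/2}$,
\[
\E_\Q\widetilde Z^2=\E\,e^{4n\xi(R)}\le\E\,e^{2\kappa nR^2}=\E\,e^{2\sqrt{\kappa n}\,RN}\le\E\,e^{2\kappa N^2}
=(1-4\kappa)^{-1/2}\,.\qedhere
\]
\end{proof}

\subsection{The TAP equations}\label{sec:tap}

The discrete gradient $\sD H$ has entries $\sD_iH(m)=\frac12[H(m^{i\to+1})-H(m^{i\to-1})]$, where $m^{i\to s}$ is
$m$ with its $i$-th coordinate set to $s$. Define the TAP field and the TAP error of the exact mean by
\begin{equation}\label{eq:z}
\begin{aligned}
z(t)&=y(t)+\sD H(m(t))-b\big(Q(m(t))\big)\,m(t)\,,\\
\err(t)&=\|m(t)-\tanh z(t)\|_n+|Q(m(t))-q_*(t)|\,.
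\end{aligned}
\end{equation}

\begin{proposition}\label{prop:tap}
For every $T>0$, we have $\lim_{n\to\infty}\int_0^T\E_\P[\err(t)]\,\de t=0$.
\end{proposition}

\begin{proof}
Let $t$ be uniform on $[0,T]$ and independent of everything else, and drop it from $y,m,z,q_*$. The law $\P$ is
invariant under permutations of the $n$ sites. It is therefore enough to show that $m_n-\tanh z_n$ and $Q(m)-q_*$
tend to zero in probability.

\medskip\noindent\emph{Removing the last spin.}
Split $G=(G',J)$, where $J$ collects the entries in which the index $n$ occurs an odd number of times. For
$v\in\R^{n-1}$ and $s=\pm1$ we then have $\Phi(v,s)=(\Phi'(v),s\varphi(v))$, with polynomial maps $\Phi',\varphi$.
Subtracting the inner products of $\Phi(v,1)$ with $\Phi(v',1)$ and with $\Phi(v',-1)$ gives
\begin{equation}\label{eq:kernel}
\la\varphi(v),\varphi(v')\ra=\theta(R(v,v'))\,,\qquad\theta(q):=\frac n2\big[\xi(q+1/n)-\xi(q-1/n)\big]\,.
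\end{equation}
As $n\to\infty$, the polynomial $\theta$ and its derivatives converge to $\xi'$ and its derivatives, uniformly on
$[-1,1]$. On $\{-1,+1\}^{n-1}$, both $\|\Phi'\|$ and $\|\varphi\|^2=:\theta_1$ are constant.
Put $g(v)=\la J,\varphi(v)\ra$ and $\tm=(m_i)_{i<n}$, so that $\sD_nH(m)=g(\tm)$.

Let $y'=(y_i)_{i<n}$ and $\cD=(t,G',y')$. The law of $(x_i)_{i<n}$ given $\cD$ is
$\nu(\sigma)\propto e^{\la G',\Phi'(\sigma)\ra+\la y',\sigma\ra}$, and
\[
\mu_t(\sigma,s)\propto\nu(\sigma)\,e^{s(y_n+g(\sigma))}\,,\qquad\sigma\in\{-1,+1\}^{n-1},\ s=\pm1\,.
\]
Write $a$ for the mean of $\nu$, $\Sigma_\nu$ for its covariance, and $r=Q(a)$.

Let $\P_0$ be the law under which $\cD$ has its planted distribution and, given $\cD$, the variables
$J\sim\normal(0,I)$ and $y_n\sim\normal(0,t)$ are independent. With $A_\pm=\nu[e^{\pm g(\sigma)-\theta_1/2}]$, the
mean $m_n$ and the density $\Lambda$ of $(\cD,J,y_n)$ under $\P$ with respect to $\P_0$ are
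\begin{equation}\label{eq:cavity}
m_n=\frac{e^{y_n}A_+-e^{-y_n}A_-}{e^{y_n}A_++e^{-y_n}A_-}\,,\qquad
\Lambda=\tfrac12e^{-t/2}\big(e^{y_n}A_++e^{-y_n}A_-\big)\,.
\end{equation}
Write $X\simeq Y$ if $X-Y\to0$ in $\P_0$-probability. Jensen's inequality gives $\E_0\Lambda^2\le e^{T+\theta_1}$,
so for functions of $(\cD,J,y_n)$ this implies convergence in $\P$-probability.

\medskip\noindent\emph{Step 1: Overlaps.}
Apply Lemma~\ref{lem:sl}(c), conditionally on $G'$, to the first $n-1$ spins. It gives
$\E_0\|\Sigma_\nu\|_F^2\le n/T$. Since
\[
\nu^{\otimes2}\big[R(\sigma^1-a,\sigma^2-a)^2\big]=\|\Sigma_\nu\|_F^2/n^2\,,\qquad
\nu\big[R(\sigma-a,a)^2\big]\le\|\Sigma_\nu\|_F/n\,,
\]
replicas drawn from $\nu$ satisfy
\begin{equation}\label{eq:overlap}
R(\sigma^1,\sigma^2)\simeq R(\sigma^1,a)\simeq r\,.
\end{equation}
The $\sigma$-marginal of $\mu_t$ has density at most $\cosh(y_n+g(\sigma))$ with respect to $\nu$, and
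$\E_0[\cosh^2(y_n+g(\sigma))\mid\cD]\le e^{2(T+\theta_1)}$ for each $\sigma$. Hence
$\E_0\mu_t^{\otimes2}[F]\le e^{2(T+\theta_1)}\E_0\nu^{\otimes2}[F]$ for every $F(\cD,\sigma^1,\sigma^2)\ge0$, and
\eqref{eq:overlap} also holds for replicas drawn from $\mu_t$. Overlaps are bounded, so we may average over one or
both of these replicas. This gives
\begin{equation}\label{eq:overlap2}
R(\sigma^1,\tm)\simeq R(\tm,a)\simeq Q(\tm)\simeq Q(m)\simeq r\,,\qquad Q(\tm-a)\simeq0\,.
\end{equation}

\medskip\noindent\emph{Step 2: The cavity field.}
Let $\bar A_\pm=e^{\pm g(a)-\theta(r)/2}$. By \eqref{eq:kernel} and \eqref{eq:overlap},
\[
\E_0\big[(A_\pm-\bar A_\pm)^2\,\big|\,\cD\big]
=\nu^{\otimes2}\big[e^{\theta(R(\sigma^1,\sigma^2))}-2e^{\theta(R(\sigma^1,a))}+e^{\theta(r)}\big]\simeq0\,,
\]
and so $A_\pm\simeq\bar A_\pm$. Put $\zeta=y_n+g(a)$. Under $\P_0$ and given $\cD$, it is a centered Gaussian with
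variance $\lambda=t+\theta(r)$. As $y_n$ and $g(a)$ are tight, \eqref{eq:cavity} yields
\begin{equation}\label{eq:zeta}
m_n\simeq\tanh\zeta\,,\qquad\Lambda\simeq e^{-\lambda/2}\cosh\zeta\,.
\end{equation}

\medskip\noindent\emph{Step 3: The Onsager term.}
If $J$ is a standard Gaussian vector and $U$ is a smooth vector field, bounded together with its Jacobian
$\nabla U$, then two integrations by parts give (see \cite[Section 1.3]{Nua06} or \cite{BZ21})
\begin{equation}\label{eq:div}
\E\big(\la J,U(J)\ra-\dive U(J)\big)^2=\E\|U\|^2+\E\operatorname{Tr}\big((\nabla U)^2\big)
\le\E\|U\|^2+\E\|\nabla U\|_F^2\,.
\end{equation}
We use this under $\P_0$, given $(\cD,y_n)$, with $U(J)=\varphi(\tm)-\varphi(a)$. Here
\[
\la J,U\ra=g(\tm)-g(a)\,,\qquad\nabla U=\nabla\varphi(\tm)\,\nabla_J\tm\,,\qquad
\nabla_J\tm=\mu_t\big[s\,(\sigma-\tm)\,\varphi(\sigma)^{\sf T}\big]\,.
\]
Differentiating \eqref{eq:kernel} shows that, for $v,v'\in[-1,1]^{n-1}$ and $w\in\R^{n-1}$,
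\begin{align*}
\la\nabla\varphi(v)w,\varphi(v')\ra&=\theta'(R(v,v'))\,R(w,v')\,,\\
\|\nabla\varphi(v)w\|^2&=\theta'(Q(v))\,Q(w)+\theta''(Q(v))\,R(v,w)^2\le CQ(w)\,.
\end{align*}
Together with Step 1, these identities give
\begin{align*}
\|U\|^2&\le CQ(\tm-a)\simeq0\,,\\
\|\nabla U\|_F^2&\le\frac Cn\|\nabla_J\tm\|_F^2
=C\mu_t^{\otimes2}\big[s^1s^2\,\theta(R(\sigma^1,\sigma^2))\,R(\sigma^1-\tm,\sigma^2-\tm)\big]\simeq0\,,\\
\dive U&=\mu_t\big[s\,\theta'(R(\tm,\sigma))\,R(\sigma-\tm,\sigma)\big]\simeq\xi''(r)(1-r)\,m_n\simeq b(Q(m))\,m_n\,.
\end{align*}
The first two quantities are uniformly bounded, so their expectations tend to zero. By \eqref{eq:div},
$g(\tm)-g(a)\simeq b(Q(m))\,m_n$, which says that $z_n\simeq\zeta$. Now \eqref{eq:zeta} gives $m_n\simeq\tanh z_n$.

\medskip\noindent\emph{Step 4: The norm of the mean.}
By \eqref{eq:zeta}, $\Lambda m_n^2\simeq e^{-\lambda/2}\cosh\zeta\,\tanh^2\zeta$. Both sides are bounded in
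$L^2(\P_0)$, so their difference tends to zero in $L^1(\P_0)$. The tilts $e^{\pm\zeta-\lambda/2}$ move the mean of
$\zeta$ to $\pm\lambda$. Hence the right side has conditional expectation $\psi(\lambda)=f_t(r)+o_n(1)$ given
$\cD$, and
\[
\E_\P\big|\E_\P[m_n^2\mid\cD]-f_t(r)\big|\to0\,.
\]
Write $Q=Q(m)$. We use in turn that $f_t$ is $\frac12$-Lipschitz and fixes $q_*$, the symmetry between sites, and
$Q\simeq r$:
\begin{align*}
\tfrac12\E_\P(Q-q_*)^2&\le\E_\P\big[(Q-f_t(Q))(Q-q_*)\big]=\E_\P\big[(m_n^2-f_t(Q))(Q-q_*)\big]\\
&=\E_\P\big[(m_n^2-f_t(r))(r-q_*)\big]+o_n(1)\,.
\end{align*}
The last expectation tends to zero because $r-q_*$ is a bounded function of $\cD$.
\end{proof}

\subsection{Natural gradient descent}\label{sec:ngd}

Let $H^\circ$ be the multilinear polynomial obtained by keeping in \eqref{eq:model} only the tensor entries with
pairwise distinct indices. The following estimates are union bounds, and are proved in Appendix~\ref{app:hessian}.

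\begin{lemma}\label{lem:hessian}
There are constants $\alpha\in(0,1)$ and $C$ such that, with $\Q$-probability $1-o_n(1)$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For all $m\in[-1,1]^n$,
\[
\|\nabla^2H^\circ(m)\|_{\mathrm{op}}+\|\nabla H(m)-\nabla H^\circ(m)\|+\|\sD H(m)-\nabla H^\circ(m)\|\le C\,.
\]
\item For all $\sigma\in\{-1,+1\}^n$ and $w\perp\sigma$, we have $\la w,\nabla^2H^\circ(\sigma)w\ra\le\alpha\|w\|^2$.
\end{enumerate}
\end{lemma}

In the rest of this subsection we fix $G$ satisfying (a) and (b), and take $n$ large. In particular $n\ge1/\eta$.
Since $\nabla H^\circ(0)=0$, part (a) bounds $\|\nabla H^\circ\|_n$ and $\|\nabla H\|_n$ by $C$ on the cube.
For $q\in[0,1]$ define
\[
S_q(u)=u-\nabla H^\circ(\tanh u)+b(q)\tanh u\,.
\]
By \eqref{eq:grad}, part (a), and $\Gamma\le\eta$,
\begin{equation}\label{eq:S}
\big\|\nabla\cF(\tanh u;y,q)-(S_q(u)-y)\big\|_n\le C\sqrt\eta\,.
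\end{equation}
The next lemma is the strong convexity of the TAP free energy, relative to the entropy, in the form we need.

\begin{lemma}\label{lem:convex}
Let $c=(1-\alpha)/2$. For all $u,z\in\R^n$ and $q\in[0,1]$, with $d=\tanh u-\tanh z$,
\[
\la S_q(u)-S_q(z),d\ra\ge c\,\la u-z,d\ra\,.
\]
\end{lemma}

\begin{proof}
Fix $m\in(-1,1)^n$ and $v\in\R^n$, and put $\|v\|_m^2=\sum_iv_i^2/(1-m_i^2)$. Let $\sigma\in\{-1,+1\}^n$ have
independent coordinates and mean $m$, and set
\[
w_i=\frac{v_i}{1+m_i\sigma_i}\,.
\]
Since $\sigma_i$ takes the value $s$ with probability $(1+m_is)/2$,
\[
\E w_i=v_i\,,\qquad\E[w_i\sigma_i]=0\,,\qquad\E w_i^2=\frac{v_i^2}{1-m_i^2}\,.
\]
It follows that $\E\|w\|^2=\E\la w,\sigma\ra^2=\|v\|_m^2$. Thus $w$ is almost orthogonal to $\sigma$.

By multilinearity, $\partial_i^2H^\circ=0$, and for $i\ne j$ the variable $\partial_i\partial_jH^\circ(\sigma)$ is
independent of $(\sigma_i,\sigma_j)$ and has mean $\partial_i\partial_jH^\circ(m)$. This gives the equality below.
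For the first inequality, split $w$ into its components along and orthogonal to $\sigma$, and apply
Lemma~\ref{lem:hessian}:
\begin{align*}
\la v,\nabla^2H^\circ(m)v\ra=\E\la w,\nabla^2H^\circ(\sigma)w\ra
&\le\E\Big[\alpha\|w\|^2+\frac{2C}{\sqrt n}\,\|w\|\,|\la w,\sigma\ra|\Big]\\
&\le\Big(\alpha+\frac{2C}{\sqrt n}\Big)\|v\|_m^2\le(1-c)\|v\|_m^2\,.
\end{align*}
Take $v=d$ and integrate along the segment $m=\tanh z+\tau d$, $\tau\in[0,1]$. As
$\int_0^1\|d\|_m^2\,\de\tau=\la u-z,d\ra$, we obtain
\[
\la\nabla H^\circ(\tanh u)-\nabla H^\circ(\tanh z),d\ra\le(1-c)\la u-z,d\ra\,.
\]
The claim follows because $b(q)\ge0$.
\end{proof}

\begin{lemma}\label{lem:ngd}
For all $y,z\in\R^n$ and $q\in[0,1]$, the output of Algorithm~\ref{alg:mean} satisfies
\[
\|\hm(y,q)-\tanh z\|_n\le C\big(\|S_q(z)-y\|_n+\sqrt\eta\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\rho=\|S_q(z)-y\|_n+\sqrt\eta$ and $v^k=\nabla\cF(\tanh u^k;y,q)$. The last AMP update shows that
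$\|u^0-y\|_n\le C$. This is all we use about AMP. By \eqref{eq:grad}, $v^k=u^k-y-e^k$ with $\|e^k\|_n\le C$, so
$u^{k+1}-y=(1-\eta)(u^k-y)+\eta e^k$. Hence $\|u^k-y\|_n$ and $\|v^k\|_n$ are at most $C$ for all $k$.

Consider the Bregman divergence
\[
V(u)=\frac1n\sum_{i=1}^n\big[\log\cosh u_i-\log\cosh z_i-(u_i-z_i)\tanh z_i\big]\,.
\]
It is convex, attains its minimum $0$ at $z$, and $0\le(\log\cosh)''\le1$. With $d=\tanh u-\tanh z=n\nabla V(u)$,
these facts give
\[
V(u+w)\le V(u)+R(d,w)+\tfrac12\|w\|_n^2\,,\qquad\tfrac12\|d\|_n^2\le V(u)\le R(d,u-z)\,.
\]
By \eqref{eq:S}, $v^k$ differs from $S_q(u^k)-S_q(z)$ by at most $C\rho$ in the norm $\|\cdot\|_n$. Put
$V_k=V(u^k)$. Lemma~\ref{lem:convex} and $\eta\le\rho^2$ yield
\[
V_{k+1}\le V_k-c\eta V_k+C\eta\rho\sqrt{2V_k}+C\eta^2\le(1-c\eta/2)\,V_k+C\eta\rho^2\,.
\]
Since $\|S_q(z)-z\|_n\le C$, we have $V_0\le\frac12\|u^0-z\|_n^2\le C(1+\rho^2)$. Also
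$(1-c\eta/2)^{\KN}\le e^{-c/(2\eta)}\le2\eta/c$. Therefore $V_{\KN}\le C\rho^2$, and the lemma follows from
$\|d\|_n^2\le2V$.
\end{proof}

\subsection{Continuous time limit and proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\E_G$ denote expectation given $G$, which is the same under $\P$ and $\Q$. By Proposition~\ref{prop:tap},
\[
\mathcal E(G):=\int_0^{T+\delta}\E_G[\err(t)]\,\de t
\]
tends to zero in $\P$-probability. By Lemma~\ref{lem:contig}, it also does so in $\Q$-probability.

Fix $G$ satisfying the conclusions of Lemma~\ref{lem:hessian}. Drive Algorithm~\ref{alg:sample} with the Brownian
motion of Lemma~\ref{lem:sl}(a), that is, take $\sqrt\delta\,w_{\ell+1}=W((\ell+1)\delta)-W(\ell\delta)$. For
$t\in[0,T+\delta)$ write $\ell=\lfloor t/\delta\rfloor$, $q=q_*(\ell\delta)$ and
\[
\Delta(t)=\E_G\|\hm_\ell-m(t)\|_n\,,\qquad I(t)=\int_0^t\Delta(t')\,\de t'\,.
\]
The noise cancels in the difference of the two processes:
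\[
\hy_\ell-y(t)=\int_0^{\ell\delta}\big(\hm_{\lfloor t'/\delta\rfloor}-m(t')\big)\,\de t'-\big(y(t)-y(\ell\delta)\big)\,.
\]
Hence $\E_G\|\hy_\ell-y(t)\|_n\le I(t)+2\sqrt\delta$. Next, by \eqref{eq:z},
\[
S_q(z(t))-y(t)=\sD H(m(t))-\nabla H^\circ(\tanh z(t))+b(q)\tanh z(t)-b\big(Q(m(t))\big)\,m(t)\,.
\]
Lemma~\ref{lem:hessian}(a) and \eqref{eq:qlip} bound the $\|\cdot\|_n$ norm of this vector by
$C(\err(t)+\delta+\sqrt\eta)$. Now apply Lemma~\ref{lem:ngd} with $y=\hy_\ell$ and $z=z(t)$. With
$\omega=\sqrt\delta+\sqrt\eta$, we get
\begin{equation}\label{eq:gronwall}
\Delta(t)\le C\big(I(t)+\omega+\E_G[\err(t)]\big)\,.
\end{equation}
Gronwall's inequality gives $I(t)+\omega\le e^{Ct}(\omega+C\mathcal E)$. Substituting this into
\eqref{eq:gronwall} and averaging over $[T,T+\delta)$,
\[
\frac1\delta\int_T^{T+\delta}\Delta(t)\,\de t\le Ce^{CT}\big(\omega+\mathcal E/\delta\big)\,.
\]
For $t$ in this interval, Lemma~\ref{lem:sl}(b) gives $\E_G\|x-\hm_L\|_n\le T^{-1/2}+\Delta(t)$. Finally, the
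rounding uses fresh randomness and has mean $\hm_L$, while $x\sim\mu_G$. Therefore
\begin{align*}
W_{2,n}(\mu_G^{\alg},\mu_G)^2&\le\E_G\|x-x^{\alg}\|_n^2=2\,\E_GR(x,x-\hm_L)\\
&\le2\,\E_G\|x-\hm_L\|_n\le\frac2{\sqrt T}+Ce^{CT}\big(\omega+\mathcal E/\delta\big)\,.
\end{align*}
This proves \eqref{eq:main}. Given $\eps$, choose first a large integer $T$, and then $\delta=\eta=T/L$ with $L$
large. The algorithm evaluates $\nabla H$ at most $(L+1)(\KA+\KN)$ times, at cost $O(n^P)$ each, and performs
$O(n)$ further operations. \qed

\appendix

\section{Proof of Lemma~\ref{lem:hessian}}\label{app:hessian}

\paragraph{Part (a).}
Let $\mathcal K\subset\R^{2n}$ be the product of $[-1,1]^n$ and the closed unit ball. We must bound on
$\mathcal K$ the three polynomials
\[
f_1(m,v)=\la v,\nabla^2H^\circ(m)v\ra\,,\quad f_2(m,v)=\la v,(\nabla H-\nabla H^\circ)(m)\ra\,,\quad
f_3(m,v)=\la v,(\sD H-\nabla H^\circ)(m)\ra\,.
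\]
Each has degree at most $P$ and is linear in $G$. In $f_1$, the coefficient of $G^{(p)}_{i_1\dots i_p}$ is at most
$c_pn^{-(p-1)/2}\sum_{j\ne k}|v_{i_j}v_{i_k}|$ in absolute value. In $f_2$ and $f_3$ it is at most
$c_pn^{-(p-1)/2}\sum_j|v_{i_j}|$, and it vanishes unless two indices coincide. Once one index is fixed, there are
at most $p^2n^{p-2}$ tuples with a coincidence. Thus, at each point of $\mathcal K$, each $f_i$ is a centered
Gaussian with variance at most $C/n$.

Put $\epsilon=1/(4P^2)$. Let $\mathcal N\subset\mathcal K$ be an $\epsilon$-net of $\mathcal K$ in the norm whose
unit ball is $\mathcal K$, with $|\mathcal N|\le(3/\epsilon)^{2n}$. A union bound gives
$\max_{\mathcal N}|f_i|\le C$ with probability $1-o_n(1)$.

It remains to check that $\max_{\mathcal K}|f|\le2\max_{\mathcal N}|f|$ for every polynomial $f$ of degree at most
$P$. Let $|f|$ be maximal at $a\in\mathcal K$. The net contains a point $a'=(1-\epsilon)a+\epsilon w$ with
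$w\in\mathcal K$. Markov's inequality \cite[Section 5.1]{BE95} states that $\max|F'|\le2P^2\max|F|$ on $[0,1]$ for
univariate polynomials $F$ of degree at most $P$. Applied to $F(\tau)=f((1-\tau)a+\tau w)$, it gives
$|f(a')|\ge(1-2P^2\epsilon)|f(a)|=|f(a)|/2$.

\paragraph{Part (b).}
We may assume $\kappa>0$. Let $M=(A+A^{\sf T})/\sqrt{2n}$, where $A$ is a square matrix of size at most $n$ with
independent standard Gaussian entries. Then $\E\lambda_{\max}(M)\le2$ \cite[Theorem II.11]{DS01}, and
$\lambda_{\max}(M)$ is a $\sqrt{2/n}$-Lipschitz function of $A$. Gaussian concentration, in the form
$\E e^{F-\E F}\le e^{\mathrm{Lip}(F)^2/2}$, gives
\begin{equation}\label{eq:goe}
\E\,e^{\tau n\lambda_{\max}(M)}\le e^{(2\tau+\tau^2)n}\,,\qquad\tau\ge0\,.
\end{equation}
Observe that $H^\circ$ is the conditional expectation of $H$ given the entries with distinct indices, and that
$\lambda_{\max}$ is convex. By Jensen's inequality, a bound of the form \eqref{eq:goe} for $\nabla^2H$, or for its
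restriction to a fixed subspace, passes to $\nabla^2H^\circ$.

In the SK model, $\nabla^2H$ does not depend on $\sigma$ and has the law of $\sqrt\kappa\,M$. Taking $\tau$ small
in \eqref{eq:goe} proves (b) for any $\alpha\in(2\sqrt\kappa,1)$.

For a general mixture, fix $\sigma\in\{-1,+1\}^n$. Differentiating the covariance of $H$ gives, for
$w,w'\perp\sigma$,
\[
\E\big[\la w,\nabla^2H(\sigma)w\ra\la w',\nabla^2H(\sigma)w'\ra\big]=\frac{2\kappa}n\la w,w'\ra^2\,.
\]
So the restriction of $\nabla^2H(\sigma)$ to $\sigma^\perp$ has the law of $\sqrt\kappa\,M$, of size $n-1$.
Set $\alpha=3.7\sqrt\kappa<1$. By \eqref{eq:goe} with $\tau=1$, the bound in (b) fails at $\sigma$ with probability
at most $e^{-0.7n}$. Since $\log2<0.7$, a union bound over the $2^n$ vertices completes the proof. \qed

\end{document}
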